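\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\bq}{\mathbb Q}
\newcommand{\br}{\mathbb R}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\fg}{\mathfrak g}

\begin{document}
\title[Relative proportionality principle]{Proportionality principle for the relative simplicial volume of locally symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a compact manifold whose interior is a finite volume locally symmetric space of noncompact type. We show that the relative simplicial volume of $V$ is positive if and only if the $\bq$-rank is at most $1$. In $\bq$-rank $1$ we prove that it is proportional to the Riemannian volume, with the same constant as for closed manifolds, whenever an orientation reversing isometry fixes the boundary symmetric space of the cusps pointwise. This includes irreducible spaces with nonamenable cusp groups. For all $\bq$-rank $1$ spaces covered by a product of $\br$-rank $1$ spaces, we obtain a proportionality principle whose constant is within a factor $2$ of the one for closed manifolds.
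\end{abstract}
\maketitle

\section{Introduction}

Throughout, $X$ is an $n$-dimensional symmetric space of noncompact type, $G$ is the identity component of its isometry group and $\omega$ is its volume form. Manifolds are oriented. For closed quotients of $X$, the simplicial volume is determined by the Riemannian volume.

\begin{thm}[\cite{Gr,Th,Bu08,LS,Bu07}]\label{closed}
The sup norm $\|\omega\|_\infty$ of the class of $\omega$ in $H^n_c(G,\br)$ is positive and finite, and every closed manifold $M$ with universal cover $X$ satisfies $\|M\|=\Vol(M)/\|\omega\|_\infty$.
\end{thm}

Now let $M=\Gamma\backslash X$ be a noncompact manifold of finite volume. It is the interior of a compact manifold $V$, and there are two invariants to consider: the locally finite simplicial volume $\|M\|_\lf$ and the relative simplicial volume $\|V,\partial V\|$. They satisfy
\begin{equation}\label{chain}
\|V,\partial V\|\leq\|M\|_\lf\leq\frac{\Vol(M)}{\|\omega\|_\infty}.
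\end{equation}
The first inequality is elementary. The second holds because, by L\"oh and Sauer \cite{LoS1}, the Lipschitz simplicial volume is an upper bound for $\|M\|_\lf$ and is proportional to the volume, while $X$ has closed quotients \cite{Bo}.

L\"oh and Sauer showed that $\|M\|_\lf=0$ in $\bq$-rank at least $3$ \cite{LoS1}, and that both inequalities are equalities when the cusp groups are amenable \cite{LoS2}. Bucher, Kim and Kim \cite{BKK} gave a cohomological proof of the latter result. They also obtained the second equality for $\bq$-rank $1$ spaces covered by a product of $\br$-rank $1$ spaces, under the hypothesis that a comparison map from bounded to ordinary continuous cohomology is an isomorphism in degree $n$. Kim and Kim proved $\|M\|_\lf>0$ for all $\bq$-rank $1$ spaces covered by such products \cite{KK12}. Their argument in \cite{KK15} gives $\|V,\partial V\|>0$ in $\bq$-rank $1$ when $X$ has no factor $\mathbb H^2$, $\mathbb H^3$, $\mathrm{SL}_3\br/\mathrm{SO}(3)$, $\mathrm{SL}_4\br/\mathrm{SO}(4)$ or $\mathrm{Sp}_4\br/\mathrm U(2)$.

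Our subject is the smallest term of \eqref{chain}. Its value was determined in \cite{LoS2,BKK} only for amenable cusp groups. Without amenability, Gromov's equivalence theorem \cite{Gr,BBFIPP} does not apply, and one has to deal with relative cycles whose boundary has large norm.

Suppose that $M$ has $\bq$-rank $1$. A finite cover of $M$ splits as $N\times W$, with $N$ closed (possibly a point) and $W$ irreducible. Write $X=Y\times X'$ accordingly. Let $P=UAL$ be the Langlands decomposition, with respect to a base point $o\in X$, of the real parabolic subgroup of $G$ attached to a cusp. Here $U$ is the unipotent radical and $A$ is the split component. The orbit
$$Z=L\cdot o$$
is the \emph{boundary symmetric space} of the cusps. It is totally geodesic and well defined up to the action of $G$. Identifying $Y$ with its slice through $o$, we have $Y\subset Z\subsetneq X$. The space $Z$ is a point when the cusp groups of $M$ are amenable, and $Z=Y$ when those of $W$ are. For $S\subset X$, let $\|\omega\|_S$ be the infimum of the sup norms of the continuous $G$-invariant cocycles on $X^{n+1}$ which represent $\omega$ and vanish on $S^{n+1}$. Thus $\|\omega\|_\infty\leq\|\omega\|_Y\leq\|\omega\|_Z$.

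\begin{thm}\label{main}
Let $V$ be a compact manifold whose interior $M$ is a noncompact finite volume locally symmetric space covered by $X$.
\begin{enumerate}[(1)]
\item If $M$ has $\bq$-rank at least $2$, then $\|V,\partial V\|=0$.
\item If $M$ has $\bq$-rank $1$, then
$$0<\frac{\Vol(M)}{\|\omega\|_Z}\leq\|V,\partial V\|\leq\frac{\Vol(M)}{\|\omega\|_Y}.$$
\end{enumerate}
\end{thm}

In particular the relative simplicial volume is positive exactly in $\bq$-rank at most $1$. The new case of (1) is $\bq$-rank $2$. The bounds in (2) give the exact value in many cases.

\begin{thm}\label{exact}
Let $M$ have $\bq$-rank $1$. Suppose that $Z$ is a point, or that some orientation reversing isometry of $X$ fixes $Z$ pointwise. Then
$$\|V,\partial V\|=\|M\|_\lf=\frac{\Vol(M)}{\|\omega\|_\infty}.$$
\end{thm}

The first alternative is the theorem of L\"oh and Sauer. The second requires neither amenability, nor a product structure, nor any knowledge of the comparison map.

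\begin{co}\label{examples}
Let $M$ have $\bq$-rank $1$. The conclusion of Theorem \ref{exact} holds, whatever the closed factor $N$, in each of the following cases.
\begin{enumerate}[(a)]
\item $X'$ has a de Rham factor which is a real hyperbolic space, or a complex hyperbolic space of odd complex dimension.
\item $Z=Y$ and $X'$ has an orientation reversing isometry.
\item $W$ is arithmetic and comes from a quadratic form of Witt index $1$ in at least $7$ variables over a number field.
\item $W$ is arithmetic and comes from an absolutely simple group of $k$-rank $1$ whose simple $k$-root has odd multiplicity, where $k$ is a number field with a real place.
\end{enumerate}
\end{co}

Case (a) contains all products of real hyperbolic spaces, and so strengthens \cite[Corollary 1.5]{BKK} from $\|M\|_\lf$ to $\|V,\partial V\|$. Case (d) contains the arithmetic subgroups of $\mathrm{SL}_2(D)$, for $D$ a central division algebra over $\bq$ of odd degree $d\geq3$. There $X=\mathrm{SL}_{2d}\br/\mathrm{SO}(2d)$ is irreducible and the cusp groups contain lattices of $\mathrm{SL}_d\br\times\mathrm{SL}_d\br$. It also contains the $\bq$-rank $1$ lattices of $\mathrm{SO}(3,2)$.

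For the whole class of spaces in \cite[Theorem 1.4]{BKK}, a relative proportionality principle holds with no further hypothesis.

\begin{co}\label{products}
Let $M$ have $\bq$-rank $1$ and suppose that $Z=Y$. This is the case whenever $X$ is a product of $\br$-rank $1$ spaces. Then
$$\|V,\partial V\|=\frac{\Vol(M)}{\|\omega\|_Y}\qquad\text{and}\qquad\|\omega\|_\infty\leq\|\omega\|_Y\leq2\|\omega\|_\infty.$$
In particular $\|V,\partial V\|/\Vol(M)$ depends only on the splitting $X=Y\times X'$.
\end{co}

We do not prove that the conclusion of Theorem \ref{exact} holds for every space of $\bq$-rank $1$, and we have no counterexample. By Theorem \ref{main} it would follow from the equality $\|\omega\|_Z=\|\omega\|_\infty$, in which the lattice no longer appears.

\subsection*{On the proofs}
The upper bound in Theorem \ref{main}(2) uses the transfer of \cite{BKK}, with a discretization that sends every point into a horoball. For the lower bound, we start with a bounded cocycle that vanishes on $Z$. We project each horoball onto a translate of $U\cdot Z$ chosen at random far out in the cusp. The unipotent directions are contracted, and in the limit we get a relative cocycle of no larger norm. This is in the spirit of the averaging over amenable groups in \cite{Gr,BBFIPP}, but only the abelian group $A$ is averaged over. Theorem \ref{exact} follows by antisymmetrizing with respect to the given isometry. The use of orientation reversing isometries to make cochains vanish appears, for real hyperbolic space, in \cite{BBI}. Theorem \ref{main}(1) is a short consequence of a recent splitting theorem of Monod and Zhou \cite{MZ}.

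\subsection*{Structure of the paper}
Sections \ref{sec:rel} and \ref{sec:cont} set up relative cochains and continuous cohomology. The upper and lower bounds in $\bq$-rank $1$ are proved in Sections \ref{sec:transfer} and \ref{sec:cusp}. In Section \ref{sec:norms} we estimate $\|\omega\|_Z$ and finish the proofs in $\bq$-rank $1$. Section \ref{sec:higher} treats higher $\bq$-rank.

\section{Relative homology and cusps}\label{sec:rel}

\subsection{Simplicial volume}
All coefficients are real. The number $\|V,\partial V\|$ is the $\ell^1$-seminorm of the relative fundamental class. By the Hahn--Banach theorem it is the supremum of $\langle b,[V,\partial V]\rangle$ over the relative singular cocycles $b$ with $\|b\|_\infty\leq1$. It depends only on $M$ \cite[Theorem 3.3]{BKK}.

The three terms of \eqref{chain} are multiplicative under finite covers. We therefore assume that $\Gamma<G$ and that $M$ is a product of irreducible spaces. By Margulis' theorem each factor is arithmetic or of $\br$-rank $1$. The $\bq$-rank of $M$ is the sum of those of the factors, a noncompact factor of $\br$-rank $1$ counting for $1$.

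The following observation is due to Gromov \cite{Gr}.

\begin{lemma}\label{boundary}
Every bounded $(n-1)$-cocycle on $\partial V$ vanishes on $[\partial V]$.
\end{lemma}

\begin{proof}
By \eqref{chain}, $M$ has a locally finite fundamental cycle $c$ of finite norm. Let $c_K$ consist of the terms of $c$ that meet a compact set $K$. For $K$ large, $\partial c_K=-\partial(c-c_K)$ lies in a collar of $\partial V$ and projects to a fundamental cycle of $\partial V$. Its norm is at most $(n+1)\|c-c_K\|_1$, which tends to $0$ as $K$ grows.
\end{proof}

\subsection{Cusps in $\bq$-rank 1}\label{sub:cusps}
From here to the end of Section \ref{sec:norms}, $M=N\times W$ has $\bq$-rank $1$. We use the following facts from reduction theory; see \cite{BJ,Le}, and \cite{GR} for $\br$-rank $1$.

There is a $\Gamma$-invariant, locally finite family of pairwise disjoint closed horoballs $B_\xi=Y\times B'_\xi$, indexed by their centres $\xi\in\mathcal C\subset\partial_\infty X'$. Let $E\subset M$ be the image of their union. The closure of $M\setminus E$ is a compact manifold with boundary, which we take as $V$, and $E\cong\partial V\times[0,\infty)$. The set $\mathcal C$ lies in a single $G$-orbit, since in the arithmetic case all minimal rational parabolic subgroups are conjugate.

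Fix $\xi_0\in\mathcal C$ and let $P=UAL$ be its stabilizer in $G$. The group $L$ centralizes $A$, and the map
$$U\times A\times Z\longrightarrow X,\qquad(u,a,z)\longmapsto uaz,$$
is a diffeomorphism. The space $Z$ is the product of its projections to the de Rham factors of $X$. As $W$ is irreducible, $P$ meets the group of each de Rham factor of $X'$ in a proper parabolic subgroup. In particular $Z$ projects to a point in every $\br$-rank $1$ factor of $X'$.

\subsection{Relative cochains}
A $q$-cochain on $X$ is a function $X^{q+1}\to\br$, and $\delta$ is the homogeneous coboundary. A $\Gamma$-invariant cochain defines a singular cochain on $M$, by evaluation on the vertices of a lift of a simplex. Let $C^q_\rel$ be the space of $\Gamma$-invariant $q$-cochains that vanish on $B_\xi^{q+1}$ for all $\xi\in\mathcal C$.

Horoballs are convex, so geodesic straightening preserves the singular chains of $E$, and so does the usual homotopy from the straightening to the identity. Evaluation on vertices and evaluation on geodesic simplices are thus mutually inverse chain homotopy equivalences between $C^*_\rel$ and $C^*(M,E)$. Neither increases norms. Since $(M,E)$ is homotopy equivalent to $(V,\partial V)$, we get
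\begin{equation}\label{dual}
\|V,\partial V\|=\sup\{\langle b,[V,\partial V]\rangle\mid b\in C^n_\rel,\ \delta b=0,\ \|b\|_\infty\leq1\}.
\end{equation}
Moreover, two cocycles of $C^n_\rel$ with the same value on $[V,\partial V]$ differ by an element of $\delta C^{n-1}_\rel$.

For any map $f:X\to X$ and any $n$-cocycle $\varphi$ on $X$, we have $f^*\varphi-\varphi=\delta T_f\varphi$, where
$$T_f\varphi(x_0,\dots,x_{n-1})=\sum_{i=0}^{n-1}(-1)^i\varphi(x_0,\dots,x_i,f(x_i),\dots,f(x_{n-1})).$$

\section{Continuous cohomology}\label{sec:cont}

Let $C^*_c(X)$ and $C^*_{c,b}(X)$ denote the continuous and the bounded continuous cochains on $X$. Let $H$ be $G$ or $P$. It acts transitively on $X$ with maximal compact stabilizers, so the $H$-invariants of these complexes compute $H^*_c(H,\br)$ and $H^*_{c,b}(H,\br)$, the latter isometrically \cite{Gu,Mo}.

For a $q$-form $\alpha$ on $X$, let $I(\alpha)(x_0,\dots,x_q)$ be the integral of $\alpha$ over the geodesic simplex with vertices $x_0,\dots,x_q$. Then $I:\Omega^*(X)\to C^*_c(X)$ is an equivariant map between relatively injective resolutions of $\br$. Hence
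$$I:\Omega^*(X)^H\longrightarrow C^*_c(X)^H$$
induces an isomorphism in cohomology, the van Est isomorphism \cite{Du,Gu}. The same isomorphism is obtained from any other equivariant family of smooth simplices that is compatible with faces and depends smoothly on the vertices.

We call $\beta\in C^n_{c,b}(X)^G$ a \emph{volume cocycle} if $\beta=I(\omega)+\delta\lambda$ for some $\lambda\in C^{n-1}_c(X)^G$. Thus $\|\omega\|_\infty$ is the infimum of the norms of all volume cocycles, and $\|\omega\|_S$ is the infimum over those that vanish on $S^{n+1}$.

A $P$-invariant cochain or form $\eta$ on $X$ defines a cochain or form $\eta_E$ on $E$. Indeed, on $B_\xi$ take the translate of $\eta$ by any $g\in G$ with $g\xi_0=\xi$. This does not depend on $g$, and the resulting family is $\Gamma$-invariant.

\begin{lemma}\label{formula}
Let $\beta$ be a volume cocycle and let $\eta\in C^{n-1}_c(X)^P$ satisfy $\delta\eta=\beta$. If $c\in C_n(V)$ represents $[V,\partial V]$, then
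$$\langle\beta,c\rangle-\langle\eta_E,\partial c\rangle=\Vol(M).$$
\end{lemma}

\begin{proof}
Write $\beta=I(\omega)+\delta\lambda$ with $\lambda\in C^{n-1}_c(X)^G$. Then $I(\omega)=\delta(\eta-\lambda)$. By the van Est isomorphism for $P$, there are $\alpha\in\Omega^{n-1}(X)^P$ and $\mu\in C^{n-2}_c(X)^P$ with
$$d\alpha=\omega,\qquad\eta-\lambda=I(\alpha)+\delta\mu.$$
In $\langle\beta,c\rangle-\langle\eta_E,\partial c\rangle$ the terms in $\lambda$ cancel, and $\delta\mu_E$ vanishes on the cycle $\partial c$. What remains is
$$\int_{str(c)}\omega-\int_{\partial\,str(c)}\alpha_E,$$
where $str$ is the geodesic straightening. Since $d\alpha_E=\omega$ on $E$, this expression depends only on the class of $str(c)$ in $H_n(M,E)$. It therefore equals $\int_V\omega-\int_{\partial V}\alpha_E$.

The form $\alpha$ has constant pointwise norm, because $P$ is transitive on $X$. As $E$ has finite volume, it has arbitrarily deep horospherical cross sections of arbitrarily small area. Stokes' theorem then gives $-\int_{\partial V}\alpha_E=\int_E\omega$, and the lemma follows.
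\end{proof}

\section{The transfer map}\label{sec:transfer}

\begin{Prop}\label{upper}
We have $\|V,\partial V\|\leq\Vol(M)/\|\omega\|_Y$.
\end{Prop}

\begin{proof}
Let $b\in C^n_\rel$ be a bounded cocycle with $\langle b,[V,\partial V]\rangle=\Vol(M)$. By \eqref{dual}, it suffices to find a volume cocycle of norm at most $\|b\|_\infty$ that vanishes on $Y^{n+1}$.

Let $\omega_0$ be the lift to $X$ of an $n$-form on $M$ with support in $M\setminus E$ and with integral $\Vol(M)$. Then $I(\omega_0)$ is a cocycle of $C^n_\rel$ with the same value as $b$ on $[V,\partial V]$. So $b=I(\omega_0)+\delta\lambda$ for some $\lambda\in C^{n-1}_\rel$.

Choose locally finite smooth triangulations of $N$ and $W$ such that the cusps of $W$ form a subcomplex, and lift them to $Y$ and $X'$. Choose maps $p_1:Y\to Y$ and $p_2:X'\to X'$ which are equivariant under $\pi_1N$ and $\pi_1W$, constant on each open simplex, and satisfy
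$$p_2(X')\subset\bigcup_{\xi\in\mathcal C}B'_\xi,\qquad p_2(B'_\xi)\subset B'_\xi\quad\text{for all }\xi\in\mathcal C.$$
This is possible because the two groups permute the simplices freely. The map $p=(p_1,p_2)$ is $\Gamma$-equivariant and sends each $B_\xi$ into itself. It takes finitely many values on each compact set and is locally constant outside a closed null set $\Sigma\subset X$. We have
$$p^*b=I(\omega_0)+\delta\lambda',\qquad\text{where }\lambda'=p^*\lambda+T_pI(\omega_0).$$
The cochains $p^*b$, $I(\omega_0)$ and $\lambda'$ lie in $C^*_\rel$. They are Borel, locally bounded, and continuous at every tuple with no entry in $\Sigma$.

For such a cochain $\varphi$, put
$$trans(\varphi)(x_0,\dots,x_q)=\int_{\Gamma\backslash G}\varphi(gx_0,\dots,gx_q)\,dg,$$
where $dg$ is the invariant probability measure. Let the $x_i$ vary in a compact set. For $g$ outside a compact subset of $\Gamma\backslash G$, the points $gx_i$ all lie in one horoball $B_\xi$, so the integrand vanishes. Also, for fixed $x_i$ and almost every $g$, no $gx_i$ lies in $\Sigma$. By dominated convergence, $trans(\varphi)$ is well defined and continuous. It is $G$-invariant, and $trans$ commutes with $\delta$.

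The function $\omega_0/\omega$ has mean $1$ on $M$, so $trans(I(\omega_0))=I(\omega)$ by Fubini's theorem. Hence
$$\beta=trans(p^*b)=I(\omega)+\delta\,trans(\lambda')$$
is a volume cocycle, and $\|\beta\|_\infty\leq\|b\|_\infty$. Finally, suppose that $x_0,\dots,x_n$ have the same $X'$-coordinate. Then so do $gx_0,\dots,gx_n$ for every $g\in G$, and the points $p(gx_i)$ lie in a single horoball $Y\times B'_\xi$. Thus $\beta(x_0,\dots,x_n)=0$.
\end{proof}

\section{Cusp maps and relative bounded cocycles}\label{sec:cusp}

In this section $\beta$ is a volume cocycle that vanishes on $Z^{n+1}$.

\begin{lemma}\label{primitive}
There is a bounded cochain $\eta\in C^{n-1}_{c,b}(X)^P$ with $\delta\eta=\beta$.
\end{lemma}

\begin{proof}
The retraction $r:X\to Z$, $r(uaz)=z$, is equivariant with respect to $P\to P/UA\cong L$. The map $r^*:C^*_{c,b}(Z)^L\to C^*_{c,b}(X)^P$ induces the inflation $H^*_{c,b}(L,\br)\to H^*_{c,b}(P,\br)$. This is an isomorphism because $UA$ is a closed amenable normal subgroup \cite[Corollary 8.5.2]{Mo}. Restriction of cochains to $Z$ is a left inverse of $r^*$, so it induces an isomorphism too. It sends $\beta$ to $0$.
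\end{proof}

\subsection{The cusp maps}
For $a\in A$ define $f_a:X\to X$ by $f_a(ua'z)=uaz$. Let $\chi:P\to A$ be the projection homomorphism. Since $AL$ normalizes $U$ and $L$ centralizes $A$,
\begin{equation}\label{conj}
p\,f_a\,p^{-1}=f_{\chi(p)a}\qquad(p\in P,\ a\in A).
\end{equation}
For each $\xi\in\mathcal C$ choose $g_\xi\in G$ with $g_\xi\xi_0=\xi$. Given $\mathbf a=(a_\xi)\in A^{\mathcal C}$, let $f_{\mathbf a}:X\to X$ be equal to $g_\xi f_{a_\xi}g_\xi^{-1}$ on $B_\xi$, and to the identity outside the horoballs. For $\gamma\in\Gamma$ we have $g_{\gamma\xi}^{-1}\gamma g_\xi\in P$, so \eqref{conj} gives
\begin{equation}\label{equiv}
\gamma f_{\mathbf a}\gamma^{-1}=f_{\gamma\mathbf a},\qquad\text{where }(\gamma\mathbf a)_{\gamma\xi}=\chi(g_{\gamma\xi}^{-1}\gamma g_\xi)\,a_\xi.
\end{equation}

Choose $v$ in the Lie algebra of $A$ on which all the roots of $A$ in $U$ are positive. Let $F_k\subset A$ be the ball of radius $k$ around $\exp(k^2v)$. This is a F{\o}lner sequence of $A$, and for each $u\in U$,
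\begin{equation}\label{contract}
a^{-1}ua\longrightarrow1\quad\text{as }k\to\infty,\text{ uniformly in }a\in F_k.
\end{equation}
Let $m_k$ be the product measure on $A^{\mathcal C}$ whose factors are the normalized Haar measure of $F_k$. Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. If $\phi$ is a bounded continuous function on $A^{\mathcal C}$ depending on finitely many coordinates, put
$$m(\phi)=\lim_{k\to\mathcal U}\int\phi\,dm_k.$$
Permutations of the coordinates preserve $m_k$. By the F{\o}lner property, a fixed translation changes $\int\phi\,dm_k$ by an amount tending to $0$. So $m$ is invariant under the transformations $\mathbf a\mapsto\gamma\mathbf a$.

\subsection{The lower bound}

\begin{Prop}\label{lower}
There is a cocycle $b\in C^n_\rel$ with $\|b\|_\infty\leq\|\beta\|_\infty$ and $\langle b,[V,\partial V]\rangle=\Vol(M)$. Consequently $\|V,\partial V\|\geq\Vol(M)/\|\omega\|_Z$.
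\end{Prop}

\begin{proof}
For a fixed tuple, the values of $f_{\mathbf a}^*\beta$ and $T_{f_{\mathbf a}}\beta$ are bounded continuous functions of finitely many coordinates of $\mathbf a$. Applying $m$ to them, we define cochains
$$b=m(f_{\mathbf a}^*\beta),\qquad h=m(T_{f_{\mathbf a}}\beta).$$
They are $\Gamma$-invariant by \eqref{equiv} and the invariance of $m$. They satisfy
$$b=\beta+\delta h,\qquad\|b\|_\infty\leq\|\beta\|_\infty,\qquad\|h\|_\infty\leq n\|\beta\|_\infty.$$

Let $x_0,\dots,x_n\in B_\xi$ and write $g_\xi^{-1}x_i=u_ia_iz_i$. Put $a=a_\xi$. The $G$-invariance of $\beta$ gives
$$f_{\mathbf a}^*\beta(x_0,\dots,x_n)=\beta(u_0az_0,\dots,u_naz_n)=\beta\big((a^{-1}u_0a)z_0,\dots,(a^{-1}u_na)z_n\big).$$
By \eqref{contract} and the continuity of $\beta$, this tends to $\beta(z_0,\dots,z_n)=0$, uniformly in $a\in F_k$. Hence $b\in C^n_\rel$.

Let $\eta$ be as in Lemma \ref{primitive} and let $c\in C_n(V)$ represent $[V,\partial V]$. By Lemma \ref{formula},
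$$\langle b,c\rangle=\langle\beta,c\rangle+\langle h,\partial c\rangle=\Vol(M)+\langle\eta_E+h,\partial c\rangle.$$
On $E$ we have $\delta(\eta_E+h)=\beta+\delta h=b=0$. Thus $\eta_E+h$ restricts to a bounded cocycle on $\partial V$, and the last term vanishes by Lemma \ref{boundary}. The final assertion follows from \eqref{dual} by taking the infimum over $\beta$.
\end{proof}

\section{Volume cocycles vanishing on the boundary symmetric space}\label{sec:norms}

\begin{lemma}\label{sym}
\begin{enumerate}[(i)]
\item If $Z$ is a point, or if an orientation reversing isometry of $X$ fixes $Z$ pointwise, then $\|\omega\|_Z=\|\omega\|_\infty$.
\item If $Z$ projects to a point in some de Rham factor of $X$, then $\|\omega\|_Z\leq2\|\omega\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta=I(\omega)+\delta\lambda$ be any volume cocycle.

(i) The alternation of $\beta$ is a volume cocycle of no larger norm that vanishes on constant tuples. This settles the case of a point. Now let $s$ reverse the orientation and fix $Z$ pointwise. It normalizes $G$, and $s^*I(\omega)=-I(\omega)$. So $\frac12(\beta-s^*\beta)$ is a volume cocycle of norm at most $\|\beta\|_\infty$, and it vanishes on $Z^{n+1}$.

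(ii) Write $X=X_1\times X_2$ with $\dim X_2>0$ and $Z\subset X_1\times\{o_2\}$. Put $\rho(x_1,x_2)=(x_1,o_2)$. Then $\rho^*$ preserves $G$-invariant cochains. Also $\rho^*I(\omega)=0$, since $X_1\times\{o_2\}$ is totally geodesic of dimension less than $n$. So $\beta-\rho^*\beta$ is a volume cocycle. It has norm at most $2\|\beta\|_\infty$ and vanishes on $Z^{n+1}$.
\end{proof}

Isometries fixing $Z$ can be produced from gradings. Let $\fg$ be the Lie algebra of a simple factor of $G$, let $\theta$ be its Cartan involution at $o$, and let $\fg=\bigoplus_{j\in\mathbb Z}\fg_j$ be a grading such that $\theta\fg_j=\fg_{-j}$ and $\mathrm{Lie}(L)\cap\fg\subset\fg_0$. The automorphism acting by $(-1)^j$ on $\fg_j$ commutes with $\theta$. Extended by the identity on the other factors, it induces an isometric involution $s$ of $X$ that fixes $Z$ pointwise. The $(-1)$-eigenspace of $s$ in $T_oX$ has dimension
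\begin{equation}\label{odd}
\sum_{j>0,\ j\text{ odd}}\dim\fg_j.
\end{equation}

\begin{Prop}\label{finite}
We always have $\|\omega\|_Z<\infty$.
\end{Prop}

\begin{proof}
Volume cocycles exist on every symmetric space of noncompact type, by Theorem \ref{closed}. The cup product of volume cocycles on the de Rham factors is a volume cocycle on $X$. It vanishes on $Z^{n+1}$ as soon as one of its factors vanishes on the tuples in the corresponding projection of $Z$. We may therefore assume that $X$ is irreducible and that $Z$ comes from an arbitrary proper parabolic subgroup $P$. Lemma \ref{sym} did not use the lattice and applies in this setting.

If $X$ has rank $1$, then $Z$ is a point and we are done. If $X=\mathrm{SL}_3\br/\mathrm{SO}(3)$, then up to translation $Z$ lies in the orbit of the upper left block $\mathrm{SL}_2\br$. Let $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\oplus(1)$. The automorphism $g\mapsto w\,{}^tg^{-1}w^{-1}$ is the identity on this block. It acts on the $5$-dimensional space $T_oX$ by $-\mathrm{Ad}(w)$, which has determinant $-1$. So Lemma \ref{sym}(i) applies.

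In the remaining cases we use the barycentric simplices of Lafont and Schmidt \cite{LS}; their use in continuous bounded cohomology appears in \cite{KK15,LW}. View the Furstenberg boundary as the $G$-orbit in $\partial_\infty X$ of the direction of the half sum of the positive roots. This orbit is preserved by all isometries. Let $\nu_x$ be the probability measure on it that is invariant under the stabilizer of $x$, and let $\mathsf b_\zeta$ be the Busemann function of $\zeta$. The barycentric simplex with vertices $x_0,\dots,x_q$ sends a point $(t_0,\dots,t_q)$ of the spherical simplex to the unique minimum of
$$x\longmapsto\sum_it_i^2\int\mathsf b_\zeta(x)\,d\nu_{x_i}(\zeta).$$
This function is smooth in all its parameters and has positive definite Hessian. By the implicit function theorem the simplex is smooth and depends smoothly on its vertices. The construction commutes with all isometries. By \cite{LS}, which rests on \cite{CF}, the volumes of barycentric $n$-simplices are uniformly bounded when $X$ is irreducible of rank at least $2$ and different from $\mathrm{SL}_3\br/\mathrm{SO}(3)$. Integrating $\omega$ over them thus defines a volume cocycle $\beta$.

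Choose simple restricted roots for which $P$ is standard, and a simple root that is not a root of $L$. Grade $\fg$ by the coefficient of this root. Then $\fg_1\neq0$, so by \eqref{odd} the associated involution $s$ is nontrivial. A barycentric simplex with vertices in $Z$ is fixed pointwise by $s$. It therefore lies in the fixed point set of $s$, a submanifold of dimension less than $n$. Hence $\beta$ vanishes on $Z^{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and Theorem \ref{exact}]
Theorem \ref{main}(2) is the combination of Propositions \ref{upper}, \ref{lower} and \ref{finite}. Under the hypothesis of Theorem \ref{exact}, Lemma \ref{sym}(i) turns the lower bound into $\|V,\partial V\|\geq\Vol(M)/\|\omega\|_\infty$, and \eqref{chain} concludes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
In each case we find an orientation reversing isometry that fixes $Z$ pointwise.

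(a) The projection of $Z$ to the given factor is a point. On that factor take a reflection, respectively a complex conjugation, fixing this point, and take the identity on the other factors.

(b) After composing with an element of $G$, the given isometry of $X'$ fixes the point to which $Z$ projects. Extend it by the identity of $Y$.

(c) Let $\ell\geq7$ be the number of variables. The anisotropic kernel of the form has dimension at least $5$, so it is isotropic at all finite and complex places. By the Hasse--Minkowski theorem it is definite at some real place. This place contributes a factor $\mathbb H^{\ell-1}$ to $X'$, and (a) applies.

(d) Let $\fg$ be the Lie algebra of the group at a real place. A maximal $k$-split torus in the parabolic subgroup of the cusp defines a grading $\fg=\fg_{-2}\oplus\dots\oplus\fg_2$, in which $\dim\fg_1$ is the multiplicity of the simple $k$-root. Choose $o$ so that $\theta$ acts by inversion on this torus. Then $\theta\fg_j=\fg_{-j}$ and $\mathrm{Lie}(L)\cap\fg\subset\fg_0$. The number \eqref{odd} is $\dim\fg_1$, which is odd, so $s$ reverses the orientation.
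\end{proof}

\begin{proof}[Proof of Corollary \ref{products}]
If $X$ is a product of $\br$-rank $1$ spaces, then $Z=Y$ by Section \ref{sub:cusps}. When $Z=Y$, the two bounds of Theorem \ref{main}(2) coincide and Lemma \ref{sym}(ii) applies.
\end{proof}

\section{Higher $\bq$-rank}\label{sec:higher}

\begin{thm}[{Monod--Zhou \cite[Theorem D]{MZ}}]\label{MZ}
If $\pi:\Lambda\to\Gamma$ is a surjective homomorphism of groups, then $\pi^*:H^q_b(\Gamma,\br)\to H^q_b(\Lambda,\br)$ is injective for all $q$.
\end{thm}

As this result is recent, we recall the argument of \cite{MZ}.

\begin{proof}
The means on $\Lambda$ form a compact convex semigroup for the product $(\mu\nu)(f)=\int\!\int f(xy)\,d\nu(y)\,d\mu(x)$. The product is affine in each variable and weak-$*$ continuous in $\mu$. Let $\mathcal M$ be the subsemigroup of means on $\ker\pi$, and let $J$ be a minimal nonempty compact convex left ideal of $\mathcal M$. For $\nu\in J$, the set $\{\mu\in J\mid\mu\nu=\mu\}$ is a compact convex left ideal. It is nonempty by the Markov--Kakutani theorem, so it equals $J$. Fix $e\in J$. Then $e\kappa e=e$ for all $\kappa\in\mathcal M$.

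For $x\in\Lambda$, the conjugate $e'=x^{-1}ex\in\mathcal M$ has the same property. Hence $e'\kappa e=(e'ee')\kappa e=e'e$, that is, $ex\kappa e=exe$ for all $\kappa\in\mathcal M$. So the mean $\sigma(\pi(x))=exe$ depends only on $\pi(x)$. It is carried by the fibre of $\pi$ through $x$. The map $\sigma$ is multiplicative, because $(exe)(eye)=exy(y^{-1}ey)e=exye$. It follows that
$$\sigma^*f(\gamma_1,\dots,\gamma_q)=\int\!\cdots\!\int f(x_1,\dots,x_q)\,d\sigma(\gamma_q)(x_q)\cdots d\sigma(\gamma_1)(x_1)$$
defines a cochain map on inhomogeneous bounded cochains, and $\sigma^*\pi^*$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
We first check that the universal cover $\widetilde V$ has connected boundary. If $M$ has at least two noncompact factors, we may take $V=V_1\times V_2$ with $\partial V_1$ and $\partial V_2$ nonempty. Then
$$\partial\widetilde V=(\partial\widetilde V_1\times\widetilde V_2)\cup(\widetilde V_1\times\partial\widetilde V_2)$$
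is connected. Otherwise the only noncompact factor is arithmetic of $\bq$-rank at least $2$. For its Borel--Serre compactification, the boundary of the universal cover is homotopy equivalent to the rational Tits building \cite{BS}. This building is connected in rank at least $2$, so $\partial\widetilde V$ is again connected.

It follows that $\partial V$ is connected and that $\pi_1(\partial V)\to\pi_1(V)$ is onto. The bounded cohomology of a connected manifold is naturally isomorphic to that of its fundamental group \cite{Gr}. By Theorem \ref{MZ}, the last map of the exact sequence
$$H^{n-1}_b(\partial V)\xrightarrow{\ \delta\ }H^n_b(V,\partial V)\longrightarrow H^n_b(V)\longrightarrow H^n_b(\partial V)$$
is therefore injective. So every class in $H^n_b(V,\partial V)$ is of the form $\delta\psi$ with $\psi\in H^{n-1}_b(\partial V)$. By Lemma \ref{boundary},
$$\langle\delta\psi,[V,\partial V]\rangle=\langle\psi,[\partial V]\rangle=0.$$
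Every bounded relative cocycle thus vanishes on $[V,\partial V]$, and $\|V,\partial V\|=0$ by duality.
\end{proof}

\begin{remark}
What remains open is the exact constant in $\bq$-rank $1$ when the hypothesis of Theorem \ref{exact} fails. A test case is the product of a closed hyperbolic surface with a noncompact complex hyperbolic surface. There Corollary \ref{products} shows that $\|V,\partial V\|$ is proportional to the volume, and that the constant is the one of Theorem \ref{closed} if and only if $\|\omega\|_Y=\|\omega\|_\infty$.
\end{remark}

\end{document}
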